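\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\he}{\hat\varepsilon}
\newcommand{\hl}{\hat\lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\N}{\mathcal N}
\newcommand{\q}{\mathsf q}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{Weak Anchoring for a Flat Colloid\\ in a Three-Dimensional Liquid Crystal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the ground states of the Landau--de Gennes energy outside a flat spheroid with weak homeotropic anchoring. No symmetry is imposed on the tensor field and no external field is applied. There are three phases: a disclination ring on the surface, a detached Saturn ring, and an orientable state without a ring. We compute the minimal energy up to $o(1)$, which gives the three transition curves with sharp constants. The Saturn ring lies at a distance from the particle asymptotic to $9/32$ of the radius of curvature of its rim. In the orientable phase minimizers are not axially symmetric. The same is true of minimizing harmonic maps, whose far field has a nonzero monopole term; this answers a question of Alama, Bronsard, Lamy and Venkatraman.
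\end{abstract}

\section{Introduction}

This paper concerns the defects created in a three-dimensional nematic by a particle whose surface favors normal alignment. Three structures are expected \cite{KL,Stark}: a point defect, a disclination loop encircling the particle (the Saturn ring), and a loop lying on the surface. Alama, Bronsard and Galv\~ao-Sousa \cite{ABG} studied a planar Ginzburg--Landau version of this problem. They found that defects leave the boundary when the anchoring strength passes the order $\eps^{-1/2}$, where $\eps$ is the correlation length. They also pointed out that a planar model cannot describe the competition with point defects. Here we resolve the competition among all three structures, in the full Landau--de Gennes model, for flat spheroids.

We begin with the setting and the main result. Let $\mathcal S_0$ be the space of symmetric traceless $3\times3$ matrices, and put $\q(n)=n\otimes n-\frac13I$ for $n\in S^2$. The bulk potential is
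$$f(Q)=a_0-\tfrac{a_2}2\tr Q^2-\tfrac{a_3}3\tr Q^3+\tfrac{a_4}4(\tr Q^2)^2,\qquad a_2,a_3,a_4>0,$$
normalized so that $f\ge0$ and $\{f=0\}=\N:=\q(S^2)$. The particle is the spheroid with semi-axes $\cosh h,\cosh h,\sinh h$, the last one vertical. As $h\to0$ it flattens to the closed unit disk $D$, and the radius of curvature of its rim is asymptotic to $h^2$. Let $\Omega$ be its exterior, $\Gamma=\partial\Omega$, and $\nu$ the unit normal pointing into $\Omega$. We minimize
\begin{equation}\label{E}
E(Q)=\int_\Omega\Big(\frac14|\nabla Q|^2+\frac1{\eps^2}f(Q)\Big)dx+\frac\lambda4\int_\Gamma|Q-\q(\nu)|^2\,dS
\end{equation}
among all $Q\in H^1_{loc}(\overline\Omega;\mathcal S_0)$ with $\int_\Omega|Q-Q_\infty|^2|x|^{-2}<\infty$, where $Q_\infty=\q(e_3)$. The parameters run through sequences with
\begin{equation}\label{regime}
h\to0,\qquad \he:=\eps/h^2\to0,\qquad \hl:=\lambda h^2\to\infty,\qquad \lambda\eps\le C.
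\end{equation}

To describe the limits, let $(\rho,\varphi,x_3)$ be cylindrical coordinates and write
$$\rho+ix_3=\cosh\zeta,\qquad \zeta=\xi+i\eta,\qquad \xi\ge0,\quad|\eta|\le\pi/2 .$$
Then $\Omega=\{\xi>h\}$. The variable $w=\zeta/h$ magnifies the rim, and ranges in the limit over $\HH=\{\operatorname{Re}w>1\}$. The \emph{section} $Q^\varphi(w)$ is the restriction of $Q$ to the meridian half-plane at angle $\varphi$, written in the frame $(e_\rho,e_\varphi,e_3)$. For an angle $\phi$ put $U[\phi]=\q(\cos\phi\,e_1+\sin\phi\,e_3)$. For $p\in\overline\HH$ put $p^*=2-\bar p$ and
$$\phi_p(w)=\frac\pi2+\arg w-\frac12\arg(w-p)-\frac12\arg(w-p^*).$$
The map $U[\phi_p]$ has one singularity, at $p$. Next, let $\omega$ be the solid angle subtended by $D$, signed so that it equals $2\pi$ on the upper face, and set
$$\Theta_0=\operatorname{arccot}(\sinh\xi)-\tfrac14\omega,\qquad n_{\mathbf e}=\cos\Theta_0\,e_3+\sin\Theta_0\,\mathbf e$$
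for any horizontal unit vector $\mathbf e$. Finally, let $\gamma$ be the core energy of a half-degree defect, recalled in \eqref{gamma}. It depends only on $f$. Define
$$E_B=\pi^2\ln\frac{e\lambda h^2}4,\qquad E_S=\pi^2\ln\frac{\kappa h}{\sqrt\eps},\qquad E_O=\pi^2\ln\frac2h,\qquad \kappa^2=\frac{3125}{2048}\,e^{4\gamma/\pi}.$$

\begin{theorem}\label{main}
Assume \eqref{regime}, and let $Q_j$ be the corresponding minimizers of $E$. Then
$$E(Q_j)=\min\{E_B,E_S,E_O\}+o(1).$$
Suppose that one of these three numbers is smaller than the other two by a fixed positive amount. Then the following holds along a subsequence. Here $Q_j$ converges weakly in $H^1_{loc}(\R^3\setminus D)$, and $Q_j^\varphi$ converges in $L^2_{loc}(\overline\HH)$ for almost every $\varphi$.
\begin{enumerate}
\item[(a)] \emph{Boundary ring.} If $E_B$ is the smallest, then $Q_j\rightharpoonup Q_\infty$ and $Q_j^\varphi\to U[\phi_1]$. The singular line is the equator of $\Gamma$.
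\item[(b)] \emph{Saturn ring.} If $E_S$ is the smallest, then $Q_j\rightharpoonup Q_\infty$ and $Q_j^\varphi\to U[\phi_{5/4}]$. For almost every $\varphi$, the two largest eigenvalues of $Q_j^\varphi$ coincide at points $w_j\to5/4$. The ring thus lies at distance $(\frac9{32}+o(1))h^2$ from the equator.
\item[(c)] \emph{Orientable state.} If $E_O$ is the smallest, then $Q_j^\varphi\to U[\arg w]$, which has no singularity. Moreover $Q_j$ converges to $\q(n_{\mathbf e})$ for some $\mathbf e$, or to its mirror image in the plane $x_3=0$. In particular $Q_j$ is not axially symmetric for large $j$.
\end{enumerate}
\end{theorem}

The three transition curves are therefore
$$\kappa h^2=2\sqrt\eps\quad(O/S),\qquad \lambda h^3=\frac8e\quad(O/B),\qquad \hl=\frac{4\kappa}e\,\he^{-1/2}\quad(S/B).$$
The last one is the threshold of \cite{ABG}, in units of the rim radius. If $\lambda=K\eps^{-\alpha}$ and $h=\eps^\beta$ with $0<2\beta<\alpha\le1$, the phase is $B$, $S$ or $O$ according to which of $\alpha-2\beta$, $\frac12-\beta$, $\beta$ is smallest. There is a triple point at $\alpha=\frac34$, $\beta=\frac14$.

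\paragraph{Colloids in Nematic Liquid Crystals}
The closest earlier results concern spheres. Alama, Bronsard and Lamy \cite{ABL} obtained a Saturn ring in the limit of small particles. For large particles they obtained a single point defect, by minimizing among axially symmetric fields. Saturn rings around large spheres were constructed in \cite{ABGL} by imposing axial and mirror symmetry, and axially symmetric disclinations are studied further in \cite{HY}. Transitions between rings and point defects have been established under a strong magnetic field \cite{ABL2,ACS,ACS2}. To our knowledge, no such transition was known for unrestricted minimizers without a field.

\paragraph{Symmetry Breaking}
Consider now the limit $\eps=0$, $\lambda=\infty$, in which one minimizes $\frac12\int_\Omega|\nabla n|^2$ among $S^2$-valued maps with $n=\nu$ on $\Gamma$ and $n\to e_3$ at infinity. By degree theory, minimizers have point defects. For the sphere they are expected to be axially symmetric \cite{ABL}. In general, it is proved in \cite{ABLV} that
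$$n=e_3+\frac{v_0}{|x|}+O(|x|^{-2}),\qquad v_0\perp e_3,$$
where $v_0$ measures the torque on the particle. Axially symmetric maps have $v_0=0$. The authors of \cite{ABLV} ask, at the end of their Section 1.2, whether $v_0\ne0$ can occur for an axisymmetric particle aligned with the far field.

\begin{theorem}\label{harm}
For any choice of minimizing harmonic maps $n_h$, we have $|v_0|\to1$ as $h\to0$. Hence, outside a sufficiently flat spheroid, no minimizer is axially symmetric.
\end{theorem}

Symmetry breaking for specially designed boundary data is classical \cite{AL}. Here the particle is convex and the datum is its normal.

\begin{remark}
We do not settle the symmetry question for the sphere. Theorem \ref{harm} shows that convexity and axial symmetry of the particle are not enough to settle it. We also do not determine the number of point defects in the orientable phase. The description of the rings holds on almost every meridian, and is not a regularity statement.
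\end{remark}

\paragraph{Methods}
Sections of a minimizer satisfy no equation, so the analysis is variational. We adapt the ball construction of Jerrard and Sandier \cite{J,Sa} to two core sizes, one in the bulk and one on the surface. For boundary vortices we draw on \cite{Ku,Mo}, and for renormalized energies on \cite{BBH}. The director may leave the meridian plane. We show that it gains nothing by doing so, using a coarea argument in the spirit of \cite{ABrL}. Mixtures of the orientable phase with the ring phases are excluded because $\R^3\setminus D$ is simply connected.

\section{The exterior domain}

We use that $c\dist^2(Q,\N)\le f(Q)\le C\dist^2(Q,\N)$ on bounded sets. The constants $c,C$ never depend on $h,\eps,\lambda$.

\begin{lemma}\label{apriori}
Minimizers of $E$ exist. They are smooth in $\overline\Omega$ and satisfy $|Q|\le1$ and $|\nabla Q|\le C/\eps$.
\end{lemma}

\begin{proof}
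Existence follows from Hardy's inequality and the direct method, as in \cite{ABL}. The potential increases along rays outside the ball $|Q|\le\sqrt{2/3}$, which contains $\N$. Projection onto this ball therefore lowers $E$, and minimizers take values in it. They solve $\Delta Q=2\eps^{-2}\nabla f(Q)$ with $\partial_\nu Q=\lambda(Q-\q(\nu))$. After dilation by $1/\eps$, both right-hand sides are bounded and the boundary is uniformly smooth, by \eqref{regime}. Elliptic estimates give the gradient bound.
\end{proof}

On $\Gamma$ we have $\nu=\cos g\,e_\rho+\sin g\,e_3$, where $g=\arg\sinh\zeta$. Put $m=|\sinh\zeta|/h$. For a map $Q$ of the variable $w$ and a set $A\subset\overline\HH$, define
$$F(A)=\int_A\rho\Big(\frac14|\nabla Q|^2+\frac{m^2}{\he^2}f(Q)\Big)+\frac\hl4\int_{A\cap\partial\HH}\rho\,m\,|Q-U[g]|^2 .$$
Let $G$ be the same functional with $\rho$ replaced by $1$. We write $F^\varphi$ when the map is $Q^\varphi$. Balls $B_s(p)$ are understood to be intersected with $\overline\HH$. Let $D_r=B_r(1)$, let $C_r$ be its bounding half-circle, and let $T_\sigma=\{x\in\overline\Omega:|\zeta-h|<\sigma\}$. Discarding the derivative in $\varphi$ gives
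\begin{equation}\label{slice}
E(Q;T_\sigma)\ge\int_0^{2\pi}F^\varphi(D_{\sigma/h})\,d\varphi,\qquad\qquad F\ge\Big(1-\frac{h^2r^2}2\Big)G\ge\frac78G\ \text{ on }D_r,\quad r\le\frac1{2h}.
\end{equation}
For $|hw|\le1$ we have $m\ge1$, $c|w|\le m\le C|w|$ and $|\nabla g|\le C/|w|$. Sections of minimizers satisfy $|\nabla Q^\varphi|\le Cm/\he$ there. On bounded sets, $\rho=1+O(h^2)$, $m\to|w|$ and $g\to\arg w$. We set
$$\ell=\frac1\hl+2\he\le\frac C\hl,\qquad \Lambda=\min\Big\{2\ln\frac1\ell,\ \ln\frac1\he,\ 2\ln\frac1h\Big\},$$
so that $\min\{E_B,E_S,E_O\}=\frac{\pi^2}2\Lambda+O(1)$ and $h^2\Lambda\to0$.

\begin{lemma}\label{theta}
The function $\Theta_0$ is harmonic in $\R^3\setminus D$. It equals $0$ on the upper face of $D$ and $\pi$ on the lower face, and $\Theta_0=|x|^{-1}+O(|x|^{-2})$ at infinity. The function $\psi=\Theta_0-(\frac\pi2-g)$ is Lipschitz in $\zeta$ for $\xi\le1$, and vanishes for $\xi=0$. Moreover, as $\sigma\to0$ and $h\to0$ respectively,
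\begin{equation}\label{outer}
\frac12\int_{|\zeta|>\sigma}|\nabla\Theta_0|^2dx=\pi^2\ln\frac4\sigma+o(1),\qquad \frac12\int_\Omega|\nabla\Theta_0|^2dx=E_O+o(1).
\end{equation}
\end{lemma}

\begin{proof}
The function $\operatorname{arccot}\sinh\xi$ is $\pi/2$ times the equilibrium potential of $D$. The gradient of $\omega/4$ is the magnetic field of a current of intensity $\pi$ in $\partial D$. At distance $t$ from $\partial D$, this field differs from that of a straight wire by $O(|\ln t|)$. Since $\cosh\zeta-1=\frac12\zeta^2+O(\zeta^4)$, the pointwise assertions follow.

The two terms of $\Theta_0$ have opposite parities in $x_3$, so their energies add. The first contributes $\pi\int\!\!\int\cos\eta\,(\cosh\xi)^{-1}d\eta\,d\xi=\pi^2$. By the classical formula for the inductance of a thin ring \cite[\S34]{LL}, the second has energy $\frac{\pi^2}2(\ln\frac8t-2)+o(1)$ outside the tube of radius $t$. Taking $t\sim\sigma^2/2$ gives the first identity.

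For $|\zeta|<\sigma$ we have $\rho|\nabla_\zeta\Theta_0|^2=|\zeta|^{-2}+O(|\zeta|^{-1})$. Also
\begin{equation}\label{inner}
\frac12\int_{D_K}|\nabla\arg w|^2=\frac12\int_{-\pi/2}^{\pi/2}\ln(K\cos\theta)\,d\theta+o(1)=\frac\pi2\ln\frac K2+o(1)\qquad(K\to\infty).
\end{equation}
Take $K=\sigma/h$, multiply by $2\pi$, and add the first identity. Letting $h\to0$ and then $\sigma\to0$ gives the second.
\end{proof}

\section{Some basic estimates}

We recall two core energies. Let $I(R)$ be the minimum of $\int_{B_R}\frac14|\nabla V|^2+f(V)$ on a planar disk, with $V=U[\theta/2]$ on its boundary. The function $I(R)-\frac\pi4\ln R$ is nonincreasing and bounded below \cite{Can,GM}, so we may define
\begin{equation}\label{gamma}
\gamma=\lim_{R\to\infty}\Big(I(R)-\frac\pi4\ln R\Big).
\end{equation}
Let $J(R)$ be the minimum of $\frac12\int_{B_R^+}|\nabla\vartheta|^2+\frac12\int_{-R}^R\sin^2\vartheta$ among real functions on a half-disk which equal the polar angle $\theta$ on the arc. The layer solution $\arg(z+i)$ is minimizing for its own boundary values \cite{CSM}, and computing its energy gives (see also \cite{Ku,IK})
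\begin{equation}\label{J}
J(R)=\frac\pi2\ln\frac{eR}2+o(1).
\end{equation}

\begin{lemma}\label{ren}
Let $p\in\overline\HH$ and $d=\operatorname{Re}p-1$. As $s\to0$,
$$\frac12\int_{\HH\setminus B_s(p)}|\nabla\phi_p|^2=o(1)+\begin{cases}\frac\pi4\ln\frac{|p|^4}{8ds},&d>0,\\[3pt] \frac\pi2\ln\frac{|p|^2}{2s},&d=0.\end{cases}$$
\end{lemma}

\begin{proof}
The conjugate of $\phi_p$ is $\Psi_p=\ln|w|-\frac12\ln|w-p|-\frac12\ln|w-p^*|$. At $w=1+iy$ its inner normal derivative is $(1+y^2)^{-1}$, and $\Psi_p=\ln|w|-\ln|w-p^*|$ there. Poisson's formula at the point $w=2$ gives $\int\Psi_p(1+y^2)^{-1}dy=\pi\ln(2/|p|)$. The flux of $\nabla\Psi_p$ into $B_s(p)$ is $\pi+O(s)$ in both cases. By Green's formula, the energy equals $\frac\pi2\ln\frac{|p|}2+\frac\pi2\Psi_p|_{\partial B_s(p)}+o(1)$. This is the stated value.
\end{proof}

Near $p$ the effective core sizes are $\he/|p|$ and $1/(\hl|p|)$. Adding $I(s|p|/\he)$ or $J(s\hl|p|)$ to the energies in Lemma \ref{ren} leads to the renormalized energies
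\begin{equation}\label{W}
W_S(p)=\frac\pi4\ln\frac{|p|^5}{8d\,\he}+\gamma\quad(p\in\HH),\qquad W_B(p)=\frac\pi2\ln\frac{e\hl|p|^3}4\quad(p\in\partial\HH).
\end{equation}
Their unique minimum points are $p=5/4$ and $p=1$. The minimum values are $E_S/2\pi$ and $E_B/2\pi$.

\begin{lemma}\label{upper}
$\min E\le\min\{E_B,E_S,E_O\}+o(1)$.
\end{lemma}

\begin{proof}
\emph{The rings.} For $p=1$ or $p=5/4$, consider the axially symmetric field whose sections are $U[\phi]$, where
$$\phi=\frac\pi2+g-\frac12\arg\sinh(\zeta-hp)-\frac12\arg\sinh(\zeta-hp^*).$$
We have $\phi=g$ modulo $\pi$ on $\Gamma$, and $\phi=\pi/2$ on the axis and at infinity. Also $\phi\to\phi_p$ smoothly on compact sets away from $p$.

For $|\zeta|\ge4h$ we have $|\nabla_\zeta\phi|\le Ch|\sinh\zeta|^{-2}$. Hence the meridian derivatives contribute at most $C/K^2$ outside $D_K$. It also follows that $|\cos\phi|\le Ch/|\zeta|$ for $|\zeta|\le\frac12$, and $|\cos\phi|\le Ch\cos\eta\,|\sinh\zeta|^{-2}$ for $|\zeta|\ge\frac12$. The derivative in $\varphi$ therefore contributes at most
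$$C\int\rho^{-1}|\sinh\zeta|^2\cos^2\phi\,d\xi\,d\eta\le Ch^2 .$$

It remains to insert a core. If $p=5/4$, then near $p$ the angle $\phi$ is $-\frac12\arg(w-p)$ plus a uniformly smooth function. Interpolate that function to a constant across $B_s(p)\setminus B_{s/2}(p)$, at a cost $O(s)$. Fill $B_{s/2}(p)$ with a rescaled and rotated minimizer for $I$.

If $p=1$, then $\phi=\tilde g+\vartheta$ in $D_s$, where $\vartheta=\frac\pi2-\arg(w-1)$ and $\tilde g$ is harmonic, uniformly smooth, and equal to $g$ on $\partial\HH$. Replace $\vartheta$ by a rescaled minimizer for $J$ with values in $[0,\pi]$. The cross term $\int\nabla\tilde g\cdot\nabla\vartheta$ is $O(s)$, by integration by parts.

Letting $K\to\infty$ and $s\to0$ slowly, we obtain $\min E\le(1+O(h^2))E_X+o(1)$ for $X=S,B$. The term $O(h^2)E_X$ tends to zero whenever $E_X\le E_O$.

\emph{The orientable state.} Let $\Theta=\Theta_0-\chi_1(\xi)\psi$, where $\chi_1$ is a linear cutoff from $1$ at $\xi=\sqrt h$ to $0$ at $\xi=2\sqrt h$. By Lemma \ref{theta}, $\frac12\int_\Omega|\nabla\Theta|^2=E_O+o(1)$. For $\xi\le\sqrt h$ we have $\Theta=\frac\pi2-g$, and so $\sin\Theta=\sinh\xi\cos\eta/|\sinh\zeta|$.

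Let $\chi(\xi)$ be the logarithmic cutoff from $1$ at $\xi=h$ to $0$ at $\xi=\sqrt h$. Since $\int\sin^2\Theta\,d\eta\le C\xi$,
$$\int_\Omega\sin^2\Theta\,|\nabla\chi|^2dx\le\frac C{|\ln h|},\qquad \int_{h<\xi<\sqrt h}\frac{\sin^2\Theta}{\rho^2}\,dx\le Ch^{3/2}.$$
Take $\varphi\in[-\pi,\pi]$. Let $b(\varphi)$ be a linear cutoff which vanishes for $|\varphi|\le\pi-h$ and equals $1$ at $\pm\pi$. Set
$$Z=(1-b)e^{i\chi\varphi}+b\,(\chi e^{i\varphi}+1-\chi),\qquad v=(Z\sin\Theta,\cos\Theta)\in\mathbb C\times\R .$$
Then $|v|\le1$ and $v=\nu$ on $\Gamma$. Outside the sector $A=\{|\varphi|>\pi-h,\ \xi<\sqrt h\}$ we have $|v|=1$, and the energy there is at most $E_O+o(1)$. In the sector,
$$\int_A|\nabla v|^2\le Ch\big(|\ln h|+h^{-2}h^{3/2}\big)\to0 .$$
The projection lemma of Hardt, Kinderlehrer and Lin \cite{HKL} gives an $S^2$-valued map $n$ which equals $v$ wherever $|v|=1$ and satisfies $\int_A|\nabla n|^2\le C\int_A|\nabla v|^2$. Thus $E(\q(n))=\frac12\int_\Omega|\nabla n|^2\le E_O+o(1)$.
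\end{proof}

We turn to lower bounds on curves. Let $\mu(Q)$ be the difference of the two largest eigenvalues of $Q$. Where $\mu>0$, the leading eigenvector $n$ is defined up to sign, and $\q(n)$ is the point of $\N$ nearest to $Q$. We have
\begin{equation}\label{gap}
\tfrac14|\nabla Q|^2\ge\tfrac12\mu^2|\nabla n|^2,\qquad f(Q)\ge c(1-\mu)^2,\qquad |Q-\q(\nu)|\ge\tfrac12|\q(n)-\q(\nu)|.
\end{equation}

Let $\mathcal C$ be a circle in $\HH$, or a half-circle centered on $\partial\HH$, on which $\mu>\frac12$. Choose $n$ continuously along $\mathcal C$. A circle is \emph{odd} if $n$ returns with the opposite sign. A half-circle is \emph{odd} if the product of the values of $n\cdot\nu$ at its two ends is nonpositive. Otherwise the curve is \emph{even}. We denote by $G(\mathcal C)$ the energy of the curve: the tangential and potential terms, and the anchoring density at the endpoints. The energy of an annulus is at least the integral of $G(\mathcal C)$ over its radii.

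\begin{lemma}\label{curves}
Let $\mathcal C\subset\{|hw|\le1\}$ have radius $r$, and let $\ell$ be small.
\begin{enumerate}
\item[(i)] If $\mathcal C$ is an odd circle and $r\ge\he$, then $G(\mathcal C)\ge\frac\pi{4r}-C\he/r^2$.
\item[(ii)] If $\mathcal C$ is an odd half-circle, then $G(\mathcal C)\ge\frac\pi{2r}-C-C\ell/r^2$ for $r\ge\ell$, and $G(\mathcal C)\ge c/\ell$ for $r\le\ell$.
\item[(iii)] If $r\ge1$ and $G(C_r)\le2$, then $\mu>\frac12$ on $C_r$. If in addition $C_r$ is even, then $G(C_r)\ge\frac\pi{2r}-3/r^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\mu\ge\frac12$ we have $\mu^{-2}\le1+6|1-\mu|$. By \eqref{gap} and Young's inequality, the energy density on $\mathcal C$ is at least $t|n'|-\frac12t^2-C\he^2t^4$, for every $t\ge0$. On an odd circle $\int|n'|\ge\pi$, and the choice $t=1/(2r)$ gives (i).

On a half-circle, let $\delta$ be the angle between the normals at the two ends. Let $\vartheta_1,\vartheta_2$ be the angles between the lines spanned by $n$ and $\nu$ there. Then $\int|n'|\ge\Delta-\vartheta_1-\vartheta_2$, with $\Delta=\pi-\delta$ in the odd case and $\Delta=\delta$ in the even case. The endpoints contribute at least $c(\vartheta_1^2+\vartheta_2^2)/\ell$. Taking $t=\Delta/(\pi r)$ gives
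$$G(\mathcal C)\ge\frac{\Delta^2}{2\pi r}-\frac{C\ell}{r^2}\qquad\text{for }r\ge\ell .$$
For $r\le\ell$, the Cauchy--Schwarz inequality gives $G(\mathcal C)\ge c\Delta^2/\ell$. Since $\delta\le Cr$, (ii) follows.

On $C_r$ we have $\delta\ge2\arctan r\ge\pi-2/r$, which gives the estimate in (iii). Finally, suppose that $\mu\le\frac12$ somewhere on $C_r$. Then either $\mu\le\frac34$ on all of $C_r$, or $\mu$ passes from $\frac12$ to $\frac34$. In both cases $G(C_r)\ge c/\he$.
\end{proof}

We call a radius $r\ge1$ \emph{cheap} if $G(C_r)<\frac\pi{2r}-3/r^2$. By (iii), $C_r$ is then odd.

\section{Covering the defects}

The next proposition takes the place of $\eta$-compactness. It isolates a single defect inside any odd half-circle of bounded energy.

\begin{proposition}\label{cover}
Let $Q$ be a section of a minimizer, and let $1\le r\le1/(2h)$. Suppose that $C_r$ is odd, $G(C_r)\le2$, and $G(D_r)\le3\ln(1/\ell)$. Then, for large $j$,
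\begin{equation}\label{lb}
G(D_r)\ge\frac\pi4\Lambda+\frac\pi2\int_{\{s\in(1,r)\,:\,s\text{ not cheap}\}}\frac{ds}s-C .
\end{equation}
Suppose also that $G(D_r)\le\frac\pi4\Lambda+M$. Then there are a constant $L=L(M)$, an extension of $Q|_{D_r}$ to $D_{r+2}$ with bounded additional energy, and a point $p$, such that one of the following holds.
\begin{enumerate}
\item[(S)] We have $\ln(1/\he)\le\Lambda+L$ and $\dist(p,\partial\HH)\ge1/L$. The circles about $p$ of radius less than $1/(2L)$ are odd, except for radii in a set of measure at most $L\he$.
\item[(B)] We have $2\ln(1/\ell)\le\Lambda+L$ and $p\in\partial\HH$. The half-circles about $p$ of radius less than $1$ are odd, except for radii in a set of measure at most $L\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: extension.} For $w\in D_{r+2}\setminus D_r$, let $w'$ be its radial projection on $C_r$. Define $Q(w)$ by rotating $Q(w')$ in the plane $(e_1,e_3)$ through the angle $g(w)-g(w')$. The collar then has bounded energy, and $\mu>\frac12$ on it. The bound $|\nabla Q|\le Cm/\he$ persists.

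Fix $c_0$ so small that $|Q-U[g]|<c_0$ implies $n\cdot\nu\ne0$. Define the compact sets
$$Z_1=\{\mu\le\tfrac12\},\qquad Z_2=\{w\in\partial\HH:|Q-U[g]|\ge c_0\}.$$
Both lie in $\overline{D_r}$. Away from them, $n$ is a continuous line field with a preferred orientation on $\partial\HH$. Consequently parity is additive modulo $2$ for curves that avoid $Z_1\cup Z_2$.

\emph{Step 2: weighted balls.} At time $t\ge0$, a \emph{ball of weight $k$} is either a disk of radius $k\he e^t$, or a half-disk of radius $k\ell e^t$ centered on $\partial\HH$. We use two operations. A disk that touches $\partial\HH$ is replaced by a half-disk of the same weight. Two balls that touch are replaced by one whose weight is the sum of their weights; it is a half-disk if either of them was. Since $\ell\ge2\he$, the new ball can be chosen to contain the old ones. Both operations preserve the total weight $N$.

We first construct a family at $t=0$. Choose a maximal $2\he$-separated subset of $Z_1$, and take the disks of weight $2$ about its points. By the gradient bound, the disjoint concentric disks of radius $\he$ each carry potential energy at least $c$. Next, cover $Z_2$ by finitely many components of $\{w\in\partial\HH:|Q-U[g]|>c_0/2\}$, and take the half-disks with these intervals as diameters. Such a half-disk of weight $k$ carries anchoring energy at least $ck$.

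Apply the two operations until the closures are disjoint. Then, as long as there is an odd half-disk of weight less than $1$, enlarge it, merging whenever a contact occurs. By Lemma \ref{curves}(ii), the energy gained is at least $c$ times the weight gained. The process ends after finitely many steps. We obtain a family covering $Z_1\cup Z_2$, with energy at least $cN$, in which every odd ball has weight at least $1$. Throughout the process $N\le C\ln(1/\ell)$, so $N\ell\to0$ and the balls stay inside $D_{r+1}$. The number of odd balls is odd, because $C_{r+1}$ is odd.

\emph{Step 3: growth.} Let $t$ increase, applying the two operations at each contact. Stop at the first time $t_*$ at which exactly one odd ball remains or $N\ell e^t=\frac18$. Before $t_*$ there are at least three odd balls. By Lemma \ref{curves}, each of them gains energy at a rate at least $\frac\pi4-Ce^{-t}-CN\ell e^t$. Put $T=Ne^{t_*}\ge1$. The final balls have energy at least
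\begin{equation}\label{three}
cN+\frac{3\pi}4t_*-C\ge\frac{3\pi}4\ln T-C .
\end{equation}
The sum of their radii is at most $T\ell$. The sum of the radii of the interior disks is at most $T\he$.

\emph{Step 4: the neck.} Suppose that exactly one odd ball remains. Let $p$ be its center, $d=\dist(p,\partial\HH)$, and $p'$ the projection of $p$ on $\partial\HH$.

If $d\le4T\ell$, the half-circles about $p'$ with radii in $(6T\ell,1)$ are odd whenever they avoid the balls. This excludes a set of radii of measure at most $2T\ell$. The others have total energy at least $\frac\pi2\ln\frac1{T\ell}-C$. Together with \eqref{three}, we have found energy at least
\begin{equation}\label{caseB}
\frac\pi2\ln\frac1\ell+\frac\pi4\ln T-C .
\end{equation}
If instead the growth stopped because $T\ell=\frac18$, then \eqref{caseB} follows from \eqref{three} alone.

If $d>4T\ell$, put $d'=\min\{d,1\}$. The circles about $p$ with radii in $(T\he,d'/2)$ avoid all the half-disks. They are therefore odd, except for radii in a set of measure at most $2T\he$. They contribute at least $\frac\pi4\ln\frac{d'}{T\he}-C$. The half-circles about $p'$ with radii in $(2d,1)$ are disjoint from these circles, and contribute at least $\frac\pi2\ln\frac1{d'}-C$. Together with \eqref{three}, we have found energy at least
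\begin{equation}\label{caseS}
\frac\pi4\ln\frac1\he+\frac\pi2\ln T+\frac\pi4\ln\frac1{d'}-C .
\end{equation}

In each case the total is at least $\frac\pi4\Lambda-C$. It lies in a set which meets $C_s$ only for $s$ in a set of bounded measure. Adding the remaining half-circles $C_s$ whose radii are not cheap, and subtracting the collar, proves \eqref{lb}.

Under the additional upper bound, \eqref{caseB} and \eqref{caseS} show that $T$ is bounded. In particular $T\ell<\frac18$ for large $j$. Then \eqref{caseB} gives alternative (B), with the point $p'$, and \eqref{caseS} gives alternative (S).
\end{proof}

\section{Locating the defects}

Fix $\sigma\in(0,\frac12]$. We now classify sequences of sections of nearly minimal energy.

\begin{proposition}\label{types}
For large $j$, every section of $Q_j$ satisfies
\begin{equation}\label{rough}
F(D_{\sigma/h})\ge\frac\pi4\Lambda-C_\sigma .
\end{equation}
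A sequence of sections with $F(D_{\sigma/h})\le\frac\pi4\Lambda+M$ has a subsequence of one of the following types. In each case the limit $U$ takes values in $\N$ and equals $U[\arg w]$ on $\partial\HH$.
\begin{enumerate}
\item[(O)] The sections converge weakly in $H^1_{loc}(\overline\HH)$. For fixed $K\ge1$,
\begin{equation}\label{neckO}
F(D_{\sigma/h}\setminus D_K)\ge\frac\pi2\ln\frac\sigma{hK}-C\sigma^2-\frac CK .
\end{equation}
No half-circle $C_r$ with $\frac\sigma{2h}<r<\frac\sigma h$ and $G(C_r)\le2$ is odd.
\item[(S), (B)] The corresponding alternative of Proposition \ref{cover} holds for the sections themselves, for all radii below a fixed number, at points $p_j\to p$. The sections converge weakly in $H^1_{loc}(\overline\HH\setminus\{p\})$, and $U$ is odd around $p$. Let $(k,\tau)=(\frac\pi4,\he)$ in type (S), and $(k,\tau)=(\frac\pi2,\ell)$ in type (B). Then $k\ln\frac1\tau=\frac\pi4\Lambda+O(1)$, and for fixed small $s$ and large $R$,
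\begin{equation}\label{neck}
F\big(B_s(p_j)\setminus B_{R\tau}(p_j)\big)\ge k\ln\frac s{R\tau}-C\Big(s+\frac1R\Big)-o(1).
\end{equation}
The constants in these last two estimates may depend on $M$ and $\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
In proving \eqref{rough} we too may assume that $F(D_{\sigma/h})\le\frac\pi4\Lambda+M$. Then $G(D_{\sigma/h})\le3\ln(1/\ell)$ for large $j$, by \eqref{slice}.

Suppose that no radius in $(1,\sigma/h)$ is cheap. Integrating $(1-\frac12h^2r^2)(\frac\pi{2r}-\frac3{r^2})$ gives \eqref{neckO}, and hence \eqref{rough}. It also shows that $F(D_K)$ is bounded for each $K$, which gives the convergence. Suppose that some $C_r$ with $r>\sigma/(2h)$ and $G(C_r)\le2$ were odd. Then \eqref{lb} would give
$$F(D_r)\ge\frac78\Big(\frac\pi4\Lambda+\frac\pi2\ln\frac1h\Big)-C_\sigma\ge\frac74\cdot\frac\pi4\Lambda-C_\sigma ,$$
which contradicts the upper bound. So this is type (O).

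Otherwise, choose a cheap radius $r_0$ within distance $1$ of the infimum of the cheap radii. Put $x=hr_0\le\frac12$. Since $\Lambda\le2\ln r_0+2\ln(1/x)$, \eqref{slice} and \eqref{lb} give
$$F(D_{r_0})\ge\Big(1-\frac{x^2}2\Big)\Big(\frac\pi4\Lambda+\frac\pi2\ln r_0\Big)-C\ge\frac\pi4\Lambda+\frac\pi4\ln r_0-C .$$
This proves \eqref{rough}. It also shows that $r_0$ is bounded, and that the energy outside $D_{r_0}$ is bounded. Hence there is a cheap radius $r>r_0+1$ which is also bounded.

Apply the second part of Proposition \ref{cover} in $D_r$, using $h^2\Lambda\to0$ to pass between $F$ and $G$. Along a subsequence, one alternative holds at points $p_j\to p$. By Lemma \ref{curves}, the energy in every neighborhood of $p$ diverges. So $p\in\overline{D_{r_0}}$, and the extension plays no role near $p$. The same lemma gives \eqref{neck}. It follows that the energy outside each neighborhood of $p$ is bounded, which gives the convergence.

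Finally, by Fatou's lemma, there is a small radius for which a subsequence of the curves about $p_j$ is odd and has bounded energy. These curves converge uniformly, so $U$ is odd around $p$.
\end{proof}

\section{Renormalized energies}

We use the following lifting theorem: an $\N$-valued $H^1$ map on a simply connected domain has the form $\q(n)$ with $n\in H^1$ \cite{BZ}. For such a map, $\frac14|\nabla\q(n)|^2=\frac12|\nabla n|^2$. If $\Theta=\arccos n_3$ and $\Theta_*$ is a given function, put
$$\mathcal D(n,\Theta_*;A)=\frac12\int_A\big(|\nabla n|^2-|\nabla\Theta|^2\big)+\frac12\int_A|\nabla(\Theta-\Theta_*)|^2 .$$
Both terms are nonnegative. In spherical coordinates $(\Theta,\Phi)$ for $n$, the first integrand is $\sin^2\Theta\,|\nabla\Phi|^2$.

\begin{proposition}\label{sharp}
In the three cases of Proposition \ref{types} we have, up to an error $o(1)$,
$$F(D_{\sigma/h})\ge\begin{cases}\frac\pi2\ln\frac\sigma{2h}+\mathcal D_O(U)-C\sigma^2&\text{in type (O)},\\[2pt] W_S(p)+\mathcal D_p(U)&\text{in type (S)},\\[2pt] W_B(p)+\mathcal D_p(U)&\text{in type (B)},\end{cases}$$
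where $\mathcal D_O,\mathcal D_p\ge0$. If $\mathcal D_O(U_i)\to0$, then $U_i\to U[\arg w]$ in $L^2_{loc}(\overline\HH)$. If $p\in\{1,\frac54\}$ and $\mathcal D_p(U)=0$, then $U=U[\phi_p]$.
\end{proposition}

\begin{proof}
\emph{Type (O).} Write $U=\q(n)$, with $n=(\cos\arg w,0,\sin\arg w)$ on $\partial\HH$. Then $\Theta$ agrees on $\partial\HH$ with the harmonic function $\Theta_*=\frac\pi2-\arg w$. Since $\Theta$ is bounded and the normal derivative of $\Theta_*$ on $C_K$ is $O(K^{-2})$,
$$\frac12\int_{D_K}|\nabla n|^2=\frac12\int_{D_K}|\nabla\Theta_*|^2+\mathcal D(n,\Theta_*;D_K)+O(1/K).$$
Combine this with lower semicontinuity, \eqref{inner} and \eqref{neckO}, and let $K\to\infty$. We obtain the bound with $\mathcal D_O(U)=\mathcal D(n,\Theta_*;\HH)$.

If $\mathcal D_O(U_i)\to0$, the lifts are bounded in $H^1_{loc}$. Any weak limit has $\Theta=\Theta_*$ and constant $\Phi$, and the trace forces $\Phi=0$.

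\emph{Types (S) and (B), away from $p$.} Let $\partial_\parallel$ and $\partial_\perp$ denote the derivatives along and across the level curves of the function $\Psi=\Psi_p$ from Lemma \ref{ren}. We claim that, for almost every $t$,
\begin{equation}\label{level}
\int_{\{\Psi=t\}}|\partial_\parallel n|\ge\int_{\{\Psi=t\}}|\nabla\Psi| .
\end{equation}
For a regular value $t\ne0$, the level set is bounded. On each of its components $\phi_p$ is monotone, with total variation equal to the integral of $|\nabla\Psi|$. There are three possibilities.
\begin{itemize}
\item The component is closed. It then surrounds $p$, by the maximum principle, and the variation of $\phi_p$ is $\pi$. Since $U$ is odd on it, $n$ turns by at least $\pi$.
\item It is an arc which, together with $\partial\HH$, does not enclose $p$. Let $\delta<\pi$ be the difference of $\arg w$ between its ends. The variation of $\phi_p$ is $\delta$. Since $U$ is even on the arc, $n$ turns by at least $\delta$.
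\item It is an arc which encloses $p$. The variation of $\phi_p$ is $\pi-\delta$. Since $U$ is odd on the arc, $n$ turns by at least $\pi-\delta$.
\end{itemize}
This proves \eqref{level}. Now integrate the inequality
$$\tfrac12|\nabla n|^2\ge|\partial_\parallel n||\nabla\Psi|-\tfrac12|\nabla\Psi|^2+\tfrac12|\partial_\perp n|^2$$
over $\{\Psi<t\}$, and use the coarea formula. For large $t$, the set $\{\Psi\ge t\}$ lies between two balls about $p$ whose radii have ratio tending to $1$. Hence, with $\mathcal D_p(U)=\frac12\int_\HH|\partial_\perp n|^2$,
\begin{equation}\label{far}
\liminf_{s\to0}\ \frac12\int_{\HH\setminus B_s(p)}\big(|\nabla n|^2-|\nabla\phi_p|^2\big)\ge\mathcal D_p(U).
\end{equation}

If $p\in\{1,\frac54\}$, the only critical point of $\Psi$ is $w=pp^*$, which lies outside $\HH$ (for $p=1$ there is none). Following $-\nabla\Psi$, each level curve of $\phi_p$ reaches $\partial\HH$, except for the one that tends to infinity. If $\mathcal D_p(U)=0$, then $U$ is constant on almost all of these curves. Its boundary values then give $U=U[\phi_p]$.

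\emph{The interior core.} In type (S), let $V_j(z)$ be the section evaluated at $p_j+\he z/|p|$. By \eqref{neck}, its energy in $B_R$ is at most $\frac\pi4\ln R+C+o(1)$. A subsequence converges locally uniformly to a map $V$ with
$$\int_{B_R}\tfrac14|\nabla V|^2+f(V)\le\frac\pi4\ln R+C .$$
Outside a set of radii of finite measure, the circles are odd for $V$, with $\mu\ge\frac12$, so the bound of Lemma \ref{curves}(i) applies to them. There are therefore such radii $R_i\to\infty$ for which the loops $\Gamma_i(\theta)=V(R_ie^{i\theta})$ satisfy
$$\int_0^{2\pi}\tfrac14|\Gamma_i'|^2+R_i^2f(\Gamma_i)\,d\theta\to\frac\pi4 .$$
A subsequence converges uniformly to an odd loop $\Gamma_\infty$ in $\N$. Such a loop has energy at least $\pi/4$, with equality only for rotations of $U[\theta/2]$. Thus $\Gamma_\infty$ is one of these, the convergence is strong in $H^1$, and $R_i^2\int f(\Gamma_i)\to0$.

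Let $\Pi$ be the nearest point projection onto $\N$. On the circle $|z|=(1+t)R_i$, $0\le t\le1$, take the map
$$\Pi\big((1-t)\Pi\Gamma_i+t\Gamma_\infty\big)+(1-t)(\Gamma_i-\Pi\Gamma_i).$$
It joins $\Gamma_i$ to $\Gamma_\infty$ with energy $\frac\pi4\ln2+o(1)$. Comparison with $I(2R_i)$ shows that the energy of $V$ in $B_{R_i}$ is at least $\frac\pi4\ln R_i+\gamma-o(1)$.

Add this bound, \eqref{neck} with $R=R_i/|p|$, and the energy of $U$ outside $B_s(p)$. Let $j\to\infty$, then $i\to\infty$ and $s\to0$. By \eqref{far} and Lemma \ref{ren}, the result is $W_S(p)+\mathcal D_p(U)$.

\emph{The boundary core.} In type (B) we have $2\ln(1/\ell)\le\ln(1/\he)+C$. Hence $\he\hl\to0$ and $\ell\hl\to1$. Rescale about $p_j$ by the length $1/(\hl|p|)$. The coefficient of the potential tends to infinity, and \eqref{neck} gives local energy bounds. So a weak limit has the form $\q(n)$ on a half-plane. Let $\vartheta\in[0,\pi]$ be the angle between $n$ and the limiting normal at $p$. The lower limit of the energies in $B_R^+$ is at least
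$$\mathcal E(R)=\frac12\int_{B_R^+}|\nabla\vartheta|^2+\frac12\int_{-R}^R\sin^2\vartheta,$$
and $\mathcal E(R)\le\frac\pi2\ln R+C$.

By Fatou's lemma, for every radius outside a set of finite measure, some subsequence of the half-circles is odd and has bounded energy. For these radii, $\cos\vartheta$ has weakly opposite signs at the two ends. As in Lemma \ref{curves}, the half-circle then contributes at least $\frac\pi{2R}-C/R^2$. We can therefore choose $R_i\to\infty$ such that $\vartheta(R_ie^{i\theta})$ converges in $H^1(0,\pi)$ to $\theta$ or to $\pi-\theta$, and $R_i\sin^2\vartheta\to0$ at the ends.

Linear interpolation across $B^+_{2R_i}\setminus B_{R_i}^+$ and \eqref{J} give $\mathcal E(R_i)\ge\frac\pi2\ln\frac{eR_i}2-o(1)$. Adding \eqref{neck} and \eqref{far} as before gives $W_B(p)+\mathcal D_p(U)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $E_*=\min\{E_B,E_S,E_O\}$. Passing to a subsequence, we may assume that $E_X-E_*\to t_X\in[0,\infty]$ for $X=B,S,O$. For fixed $\sigma$, put
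$$Y_j(\varphi)=F_j^\varphi(D_{\sigma/h})-\frac{E_*}{2\pi}.$$
By \eqref{rough}, $Y_j\ge-C_\sigma$. By \eqref{slice} and Lemma \ref{upper},
\begin{equation}\label{split}
o(1)\ge E(Q_j)-E_*\ge\int_0^{2\pi}Y_j\,d\varphi+E(Q_j;\overline\Omega\setminus T_\sigma).
\end{equation}

\emph{Step 1: the limit away from the rim.} By \eqref{split}, the energy outside each $T_\sigma$ is bounded. A subsequence therefore converges weakly in $H^1_{loc}(\R^3\setminus D)$ to an $\N$-valued map. Since $\R^3\setminus D$ is simply connected, this map is $\q(n)$ for some $n\in H^1_{loc}$. By Sobolev's inequality we may choose the sign so that $n-e_3\in L^6$ near infinity.

Away from the rim, the anchoring term forces the trace of $\q(n)$ on both faces of $D$ to be $Q_\infty$. To see this, translate $\xi$ by $h$ and use compactness of the trace. Thus $n$ is a constant, $e_3$ or $-e_3$, on each face. We may also assume that, for almost every $\varphi$, the sections converge to those of $\q(n)$ in $L^2_{loc}$ in the variable $\zeta$.

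\emph{Step 2: equal values on the faces.} We claim that, for almost every $\varphi$, no subsequence of sections on which $Y_j(\varphi)$ is bounded can be of type (O). Apply \eqref{rough} with $\sigma/2$ in place of $\sigma$. It shows that these sections have bounded energy in $\sigma/2<|\zeta-h|<\sigma$. By Fatou's lemma there is a radius $hr$ in this range for which, along a further subsequence, $G(C_r)\le Ch$ and the arcs converge uniformly to an arc of $\q(n)$. On that arc $n$ has equal end values, while $\nu$ tends to $e_3$ at one end and to $-e_3$ at the other. So $C_r$ is odd, which proves the claim.

Proposition \ref{sharp} now gives $\liminf Y_j\ge\min\{t_S,t_B\}/2\pi$ almost everywhere. By Fatou's lemma and \eqref{split},
\begin{equation}\label{ringcase}
0\ge\liminf\,(E(Q_j)-E_*)\ge\min\{t_S,t_B\}+\frac12\int_{|\zeta|>\sigma}|\nabla n|^2 .
\end{equation}
Hence $\min\{t_S,t_B\}=0$, the lower limit is zero, and $n\equiv e_3$.

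\emph{Step 3: opposite values on the faces.} After a reflection in $x_3=0$, we may assume that $n=e_3$ on the upper face. Then $\Theta=\arccos n_3$ agrees with $\Theta_0$ on both faces and at infinity. By Lemma \ref{theta}, the normal derivative of $\Theta_0$ on $\{|\zeta|=\sigma\}$ is bounded in the variable $\zeta$. Green's formula and \eqref{outer} give
$$\frac12\int_{|\zeta|>\sigma}|\nabla n|^2=\pi^2\ln\frac4\sigma+\mathcal D(n,\Theta_0;\{|\zeta|>\sigma\})+o_\sigma(1),$$
where $o_\sigma(1)\to0$ as $\sigma\to0$. Since $\frac\pi2\ln\frac\sigma{2h}=\frac1{2\pi}(E_O-\pi^2\ln\frac4\sigma)$, Proposition \ref{sharp} gives, for every $\varphi$,
$$2\pi\liminf Y_j\ge\min\Big\{t_O-\pi^2\ln\frac4\sigma,\ 0\Big\}-C\sigma^2 .$$
Insert both bounds in \eqref{split}, use Fatou's lemma, and let $\sigma\to0$. We find
\begin{equation}\label{orientcase}
0\ge\liminf\,(E(Q_j)-E_*)\ge t_O+\mathcal D(n,\Theta_0;\R^3\setminus D).
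\end{equation}
Hence $t_O=0$, the lower limit is zero, and $\Theta=\Theta_0$. Since $0<\Theta_0<\pi$, the angle $\Phi$ is constant, and so $n=n_{\mathbf e}$.

Steps 2 and 3 apply to every subsequence, which proves the energy expansion. They also identify the limit away from the rim in each of (a), (b), (c). The map $\q(n_{\mathbf e})$ is not axially symmetric, so in case (c) neither is $Q_j$ for large $j$.

\emph{Step 4: the sections.} In cases (a) and (b), $Y_j$ is bounded below, $\liminf Y_j\ge0$ almost everywhere, and $\limsup\int Y_j\le0$. Hence $Y_j\to0$ in $L^1$, and almost everywhere along a subsequence.

Fix such a $\varphi$, for which the claim in Step 2 holds. By Proposition \ref{sharp}, every subsequence of the sections has a further subsequence of type (B) in case (a), and of type (S) in case (b). For it, $p$ minimizes the corresponding function in \eqref{W} and $\mathcal D_p(U)=0$. Thus $p=1$ or $p=5/4$ respectively, and $U=U[\phi_p]$. In case (b), $\mu$ must vanish inside each odd circle, which gives the points $w_j$. The distance from $w=5/4$ to the equator is $\cosh\frac{5h}4-\cosh h\sim\frac9{32}h^2$.

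In case (c), fix $K,\delta>0$ and let
$$A_j=\{\varphi:\|Q_j^\varphi-U[\arg w]\|_{L^2(D_K)}\ge\delta\}.$$
By Proposition \ref{sharp}, there is $c_1\in(0,1)$, independent of $\sigma$, such that $\mathcal D_O(U)\ge c_1$ for every limit of type (O) taken along these sets. Therefore
$$\liminf\,(Y_j-c_1\mathbf 1_{A_j})\ge-\frac\pi2\ln\frac4\sigma-C\sigma^2$$
for every $\varphi$ and along every subsequence. Repeating Step 3 gives $c_1\limsup|A_j|\le o_\sigma(1)$, so $|A_j|\to0$. A diagonal subsequence of the sections then converges for almost every $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{harm}]
The last construction in Lemma \ref{upper} is admissible, so $\frac12\int_\Omega|\nabla n_h|^2\le E_O+o(1)$. On $\Gamma$, the angle $\Theta=\arccos(n_h)_3$ equals $\frac\pi2-g$. By Lemma \ref{theta}, it differs from $\Theta_0$ there by $O(h)$, and $\int_\Gamma|\nabla\Theta_0|\,dS\le C|\ln h|$. Green's formula and \eqref{outer} give
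$$\frac12\int_\Omega|\nabla n_h|^2=E_O+\mathcal D(n_h,\Theta_0;\Omega)+o(1).$$
Hence $\mathcal D(n_h,\Theta_0;\Omega)\to0$. Every sequence $h\to0$ therefore has a subsequence along which $n_h\rightharpoonup n_{\mathbf e}$ in $H^1_{loc}(\R^3\setminus D)$, for some $\mathbf e$.

The harmonic map equation says that $\operatorname{div}(n_h\times\nabla n_h)=0$. By the far-field expansion, for every $R\ge2$,
$$\int_{|x|=R}n_h\times\partial_rn_h\,dS=-4\pi\,e_3\times v_0 .$$
Average over $R\in(2,3)$ and pass to the limit. Since $n_{\mathbf e}\times\nabla n_{\mathbf e}=(e_3\times\mathbf e)\nabla\Theta_0$ and $\Theta_0\sim1/|x|$, the left side tends to $-4\pi\,e_3\times\mathbf e$. As $v_0\perp e_3$, we conclude that $v_0\to\mathbf e$.
\end{proof}

\end{document}
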